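# The Euler Scheme for Rough Stochastic Delay Differential Equations with Multiplicative Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study delay equations driven by a fractional Brownian motion with index $H\in(0,1/2)$, in which the diffusion coefficient depends on the past through a finite measure $\nu$. For positive $\nu$, we prove that the Euler–Maruyama scheme converges for all smooth bounded coefficients if and only if $\int r^{2H-1}\nu(\mathrm dr)<\infty$ and $\nu$ has finite energy of order $1-4H$. The limit is the unique solution of the equation. A sufficiently spread-out delay therefore makes the equation well posed for $H\le 1/4$, where the noise has no canonical rough path lift. For a delay of dimension $d$ that vanishes near the origin, the strong order is $2H-(1-d)/2$. In general, no method based on values of the noise at fixed times has a better order.

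## 1 Introduction

### Overview

We consider stochastic delay differential equations (SDDEs) of the form
$$
X_t=x_0(0)+\int_0^t\!\!\int_{[0,\tau]} b(X_{s-r})\,\eta(\mathrm dr)\,\mathrm ds+\int_0^t\sigma\Big(\int_{[0,\tau]}\nu(\mathrm dr)f(X_{s-r})\Big)\mathrm dB_s, \tag{1}
$$
with $X=x_0$ on $[-\tau,0]$. Here $B$ is a fractional Brownian motion (fBm) with index $H<1/2$, $\eta$ is a finite signed measure, and $\nu$ is a matrix of finite signed measures. All dimensions are finite and arbitrary. Discrete delays, distributed delays and singular continuous delays are all included.

Motivated by volatility models with both roughness and memory, Sauri [23] analysed the Euler scheme for (1) with constant $\sigma$. He found that its order can depend on the smoothness of the delay measure. With multiplicative rough noise, even convergence and the meaning of the equation are in question. Without delay there are two classical obstructions. For $H<1/2$ the Euler scheme diverges, because the quadratic variation of $B$ is infinite. For $H\le1/4$ the natural approximations of the Lévy area of $B$ diverge too [5]. We determine exactly which positive delay measures remove both obstructions.

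### Related work

For additive noise without delay, strong rates in the rough regime are given in [3, 20]. For multiplicative noise without delay, a corrected Euler scheme is studied in [12] for $H>1/2$. For $1/3<H<1/2$ it is shown in [16] to have order $2H-1/2$. The same order governs the discretized Lévy area [22].

Delay equations with multiplicative noise and $H>1/2$ are solved by Young integration [6, 15]. Euler-type schemes in that regime are treated in [8] and, recently, in [1, 2, 7]. The closest results in the rough regime are those of Neuenkirch, Nourdin and Tindel [21] for $H>1/3$ and of Tindel and Torrecilla [25] for $H>1/4$; see also [9]. They concern finitely many discrete delays, allow dependence on the present state, and rest on delayed iterated integrals. We know of no earlier criterion in terms of the delay measure, and of no solution theory for singular delay measures when $H\le 1/4$.

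Our proofs borrow Gubinelli's controlled paths [10] and McLeish's martingale decomposition [19]. Conditioning on the past of the fBm in order to gain cancellations is the idea behind stochastic sewing [14], as used in [3, 11, 17].

### Main contributions

1. For every $H\in(0,1/2)$, two integral tests on $|\nu|$, denoted (T) and (E) below, imply that (1) has a unique solution and that the Euler scheme converges to it. The scheme needs neither iterated integrals nor correction terms.
2. For positive $\nu$, both tests are necessary for the scheme to converge for all smooth bounded coefficients.
3. If $|\nu|$ has dimension $d$, and local dimension $\theta$ at the origin, the order is
$$
\varrho=2H-\max\Big\{\frac{1-d}2,\ 1-\theta\Big\}. \tag{2}
$$
Both terms are sharp. The first is a barrier for every method that evaluates the noise at fixed times.

The mechanism is as follows. Distant increments of $f(X)$ are nearly uncorrelated, so averaging them against a $d$-dimensional measure raises their regularity from $H$ to $H+d/2$. The integrand in (1) is also nearly determined by the strict past. For such an integrand, regularity $1/2-H$ suffices in place of Young's $1-H$. The two exponents meet at $d=1-4H$.

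### Structure of the paper

Section 2 fixes notation and defines solutions. Section 3 introduces the scheme and states the results. All proofs are in Section 4.

## 2 Preliminaries and basic results

### 2.1 Notation and fractional Brownian motion

Throughout, $H\in(0,1/2)$ and $T$ is a positive multiple of $\tau$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
$$
y_{s,t}=y_t-y_s,\qquad \lfloor x\rfloor_h=h\lfloor x/h\rfloor,\qquad \Delta_n=\tau/n,\qquad \mathbb T_n=\Delta_n\mathbb Z\cap[0,T].
$$
Let $W$ be a two-sided Wiener process. Let $\mathcal F_t$ be the completed $\sigma$-field generated by its increments up to time $t\in\mathbb R$, and put $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$. The fBm is given by $B_0=0$ and
$$
B_{s,t}=\int_{\mathbb R} k_{[s,t)}(v)\,\mathrm dW_v,\qquad k_{[s,t)}(v)=c_H\big[(t-v)_+^{H-1/2}-(s-v)_+^{H-1/2}\big],
$$
with $c_H$ chosen so that $\|k_{[s,t)}\|_{L^2}=(t-s)^H$.

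For a step function $w=\sum_iw_i\mathbf 1_{I_i}$, the integral $\int w\,\mathrm dB$ is the obvious finite sum, and we put $\mathcal Kw=\sum_iw_ik_{I_i}$. Then
$$
\int_{\mathbb R}|\mathcal Kw|^2\,\mathrm dv=\|w\|_{\mathcal H}^2:=H(1-2H)\int_0^\infty\!\!\int_{\mathbb R}|w(x+y)-w(x)|^2y^{2H-2}\,\mathrm dx\,\mathrm dy. \tag{3}
$$
Indeed, both quadratic forms agree on indicators of intervals, and polarization does the rest.

If $G$ is a polynomial of degree at most two in jointly Gaussian variables, then $\|G\|_4\le3\|G\|_2$ [13, Chapter 5]. The Paley–Zygmund inequality then gives
$$
\mathbb P\big(|G|\ge\tfrac12\|G\|_2\big)\ge 1/144. \tag{4}
$$

### 2.2 Delay measures

Let $|\nu|$ be the sum of the total variation measures of the entries of $\nu$. For a Borel set $A$, put
$$
\mathcal E_A(h)=(|\nu|\otimes|\nu|)\{(r,r')\in A^2:|r-r'|\le h\},\qquad \mathcal E=\mathcal E_{[0,\tau]}.
$$
The two tests are
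$$
\int_{[0,\tau]}r^{2H-1}|\nu|(\mathrm dr)<\infty, \tag{T}
$$
$$
\int_0^1\mathcal E(h)\,h^{4H-2}\,\mathrm dh<\infty. \tag{E}
$$
Condition (T) limits the mass near the origin and excludes an atom there. Condition (E) always holds for $H>1/4$. For $H=1/4$ it means finite logarithmic energy. For $H<1/4$ it means
$$
\iint|r-r'|^{4H-1}|\nu|(\mathrm dr)|\nu|(\mathrm dr')<\infty.
$$
Rates are stated under a Frostman condition with parameters $0\le d\le\theta\le1$:
$$
|\nu|([r,r+h])\le Ch^d(r+h)^{\theta-d},\qquad r\ge0,\ h>0. \tag{F}
$$
If (F) holds and the number $\varrho$ in (2) is positive, then (T) and (E) hold. If $\nu$ vanishes near the origin and $|\nu|([r,r+h])\le Ch^d$, one can take $\theta=1$.

### 2.3 Controlled pairs and solutions

We always assume that:

- $x_0$ is deterministic and Lipschitz;
- $b\in\mathcal C^2$ has bounded first and second derivatives;
- $f\in\mathcal C_b^3$ and $\sigma\in\mathcal C^3$.

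For a pair of paths $\mathbf Z=(Z,Z')$, set $R_{s,t}=Z_{s,t}-Z'_sB_{s,t}$. Then
$$
R_{s,t}=R_{s,v}+R_{v,t}+Z'_{s,v}B_{v,t}. \tag{5}
$$
Given exponents $\gamma,\kappa>0$ and an interval $I\subseteq[0,T]$, define
$$
[\mathbf Z]_I=\sup_{s<t\text{ in }I}\frac{|Z'_{s,t}|}{(t-s)^\gamma}+\sup_{s<t\text{ in }I}\frac{|R_{s,t}|}{(t-s)^\kappa}.
$$
For a pair defined on a grid, the suprema run over grid points. Put $\beta_0=\max\{H,1/2-H\}$.

A *solution* of (1) on $[0,T]$ is a continuous adapted process $X$, equal to $x_0$ on $[-\tau,0]$, with the following two properties. Here $u_t=\sigma(\int\nu(\mathrm dr)f(X_{t-r}))$.

1. For some $\gamma>\beta_0-H$ and $\kappa>\beta_0$, we have $[(X,u)]_{[0,T]}<\infty$ almost surely.
2. The Riemann sums $\int_0^\cdot u_{\lfloor s\rfloor_{\Delta_n}}\mathrm dB_s$ converge uniformly in probability, and (1) holds with their limit as the last integral.

## 3 The Euler–Maruyama method

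For a path $X$ and integers $m\mid k$, let
$$
\mathcal I^{m,k}_t(X)=\int_0^t\!\!\int b\big(X_{\lfloor s\rfloor_{\Delta_m}-\lfloor r\rfloor_{\Delta_k}}\big)\eta(\mathrm dr)\,\mathrm ds+\int_0^t\sigma\Big(\int\nu(\mathrm dr)f\big(X_{\lfloor s\rfloor_{\Delta_m}-\lfloor r\rfloor_{\Delta_k}}\big)\Big)\mathrm dB_s .
$$
We write $k=\infty$ when $r$ is not rounded. As in [23], the Euler scheme rounds both time and delay:
$$
X^n=x_0\ \text{ on }[-\tau,0],\qquad X^n_t=x_0(0)+\mathcal I^{n,n}_t(X^n),\quad t\ge0.
$$

**Theorem 1 (Well-posedness and convergence).** Assume (T) and (E). Then (1) has a unique solution $X$, and
$$
\Big\|\sup_{t\le T}|X_t-X^n_t|\Big\|_p\to0\qquad\text{for every }p\ge1.
$$

**Theorem 2 (Rate of convergence).** Assume (F) with $\varrho>0$. Then the sequence
$$
\Delta_n^{-\varrho}\max_{t\in\mathbb T_n}|X_t-X^n_t|
$$
is bounded in probability. If $\nu$ vanishes near the origin, it is bounded in $L^p$ for every $p\ge1$.

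For the converse statements, let $\nu$ be a positive scalar measure with Fourier transform $\hat\nu$, and let $T=2\tau$. Choose $M$ so that $\Omega_M=\{\sup_{[0,T]}|B^1|\le M\}$ has probability at least $0.999$. Take $\varphi\in\mathcal C_b^\infty$ with $\varphi(x)=x$ on $[-M,M]$. We use a delayed version of the example of Clark and Cameron [4], with $x_0=0$:
$$
\mathrm dX^1=\mathrm dB^1,\quad \mathrm dX^2=U\,\mathrm dB^1,\quad \mathrm dX^3=U\,\mathrm dB^2,\qquad U_t=\int\varphi(X^1_{t-r})\,\nu(\mathrm dr). \tag{6}
$$

**Theorem 3 (Sharpness).** The following statements hold for (6).

1. If (T) or (E) fails, there are numbers $a_n\to\infty$ with $\mathbb P(|X^n_T|\ge a_n)\ge1/200$. Hence no subsequence of $X_T^n$ converges, even in law.
2. Assume (T) and (E). There is $c>0$ such that, for all $n$, all deterministic times $s_1,\dots,s_n$ and every measurable function $\hat X$ of $B_{s_1},\dots,B_{s_n}$,
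$$
\mathbb P\big(|X_T-\hat X|\ge c\,\mathfrak e_n\big)\ge\frac1{200},\qquad \mathfrak e_n^2=\int_{|z|\ge4n/\tau}|\hat\nu(z)|^2|z|^{-4H}\mathrm dz .
$$
If $\mathcal E(h)\asymp h^d$ as $h\to0$ with $d<1$, then $\mathfrak e_n\ge c'\Delta_n^{2H-(1-d)/2}$ for some $c'>0$.
3. Let $\nu(\mathrm dr)=r^{\theta-1}\mathrm dr$ with $1-2H<\theta<1$, so that (F) holds with $d=\theta$. Then, for some $c>0$ and all $n$,
$$
\mathbb P\big(|X_T-X^n_T|\ge c\Delta_n^{2H+\theta-1}\big)\ge1/200 .
$$

**Remark 1.** The theorems give the following table.

| Positive measure $\nu$ | Convergence for all coefficients | Order |
|---|---|---|
| Finitely many atoms in $(0,\tau]$ | iff $H>1/4$ | $2H-1/2$ |
| Cantor measure on $[\tau/2,\tau]$, $d=\log2/\log3$ | iff $H>(1-d)/4\approx0.092$ | $2H-(1-d)/2$ |
| $r^{\theta-1}\mathrm dr$, $0<\theta<1$ | iff $H>(1-\theta)/2$ | $2H+\theta-1$ |
| Bounded measurable density | for every $H$ | at least $2H$ |

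The first three orders are exact for (6). The last cannot be improved over its class. To see this, take the density $2+\sum_{j\ge1}j^{-2}\cos(2\pi2^jr/\tau)$. Then $\hat\nu$ is Lipschitz and equals $\tau j^{-2}/2$ at $2\pi2^j/\tau$, so $\mathfrak e_n\ge c\,n^{-2H}(\log 2n)^{-3}$. We do not claim that $2H$ is optimal for smooth densities.

**Remark 2.** Let $H<1/4$. A compact set of delays $A\subset(0,\tau]$ carries a probability measure satisfying (T) and (E) exactly when its Riesz capacity of order $1-4H$ is positive. By Frostman's theorem [18, Chapter 8], this holds if the Hausdorff dimension of $A$ exceeds $1-4H$, and fails if it is smaller.

## 4 Proofs

Until the end of Section 4.5 we assume (T) and (E). The number $d$ is either $(1-4H)^+$ or, under the assumptions of Theorem 2, the exponent in (F). Put $\beta=H+d/2\in[\beta_0,1)$. The first choice of $d$ gives $\beta=\beta_0$. Fix exponents such that
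$$
0<\gamma<\beta<\kappa<\min\{1,\gamma+H\},\qquad \vartheta\in(\beta/\kappa,1),\qquad \kappa'\in(\beta,\vartheta\kappa). \tag{7}
$$
Let $\xi$ be one plus the $(\kappa-\gamma)$-Hölder constant of $B$ on $[0,T]$. It has moments of all orders.

Moment bounds are asserted for every $p>2$. Constants, including those hidden in $\lesssim$, may depend on $p$, the exponents and the data. They never depend on the grids or on the parameters $\Lambda,K,\lambda$ used below.

Define
$$
\psi_A(h)=h^H\mathcal E_A(h)^{1/2}+h^{\kappa'}|\nu|(A),\qquad\psi=\psi_{[0,\tau]},\qquad \phi(h,\ell)=\psi_{[0,\ell)}(h)+|\nu|([0,\ell))\,\psi(h),
$$
$$
\rho_1(\Delta)^2=\int_0^{2\Delta}\psi(h)^2h^{2H-2}\mathrm dh,\qquad \rho_2(\Delta)=\int_0^{2\Delta}\!\!\int_h^\infty\phi(h,\ell)\,\ell^{H-2}\mathrm d\ell\,\frac{\mathrm dh}h,
$$
and $\rho(\Delta)=\rho_1(\Delta)+\rho_2(\Delta)+\Delta^\beta$. Lemma 5 in Section 4.7 shows that, for $h\le T$,
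$$
\psi(h)\lesssim h^\beta,\qquad\rho_1(h)\lesssim h^{\beta+H-1/2},\qquad\rho_2(h)\lesssim1,\qquad\rho(0+)=0. \tag{8}
$$

### 4.1 Smoothing by the delay

Fix a grid $\mathbb T_k$ with mesh $\delta=\Delta_k$, and let $\Lambda\ge1$. An adapted pair $\mathbf Z$ on $\mathbb T_k$ is called *$\Lambda$-tame* if:

- $|Z'|\le C_0$ and $[\mathbf Z]_{[0,T]}\le\Lambda\xi$ almost surely;
- $Z$ is also defined on $[-\tau,0]$, where it is deterministic and $C_0$-Lipschitz.

Here $C_0$ is a fixed large constant. In this subsection $\mathbf Z$ is $\Lambda$-tame, all times are multiples of $\delta$, and $Y=F(Z)$, where $F\in\mathcal C^2$ has bounded first and second derivatives.

**Lemma 1.** For $0\le s\le t<t+h\le T$,
$$
\|Y_{t,t+h}\|_p\lesssim h^H+\Lambda h^\kappa,\qquad\|\mathbb E_sY_{t,t+h}\|_p\lesssim h(h+t-s)^{H-1}+\Lambda h^\kappa.
$$

*Proof.* The first bound follows from $Z_{t,t+h}=Z'_tB_{t,t+h}+R_{t,t+h}$.

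For the second, fix $v\in[0,t]$. Given $\mathcal F_v$, the variable $B_{v,y}$ has the law of
$$
\zeta_y=\mathbb E_vB_{v,y}+c(y-v)^H\mathcal N,
$$
where $\mathcal N$ is an independent standard Gaussian vector. By the representation of $B$, the path $\zeta$ is absolutely continuous, with $\|\dot\zeta_y\|_p\lesssim(y-v)^{H-1}$. Writing $\tilde{\mathbb E}$ for the expectation in $\mathcal N$, we get
$$
\Phi_v(z,a):=\mathbb E_v\big[F(z+aB_{v,t+h})-F(z+aB_{v,t})\big]=\int_t^{t+h}\tilde{\mathbb E}\big[DF(z+a\zeta_y)\,a\dot\zeta_y\big]\mathrm dy.
$$
On $\{|a|\le C_0\}$, both $|\Phi_v|$ and its Lipschitz constant are therefore at most
$$
\chi_v=C\int_t^{t+h}\tilde{\mathbb E}\big[(1+|\zeta_y|)|\dot\zeta_y|\big]\mathrm dy,\qquad\text{and}\qquad\|\chi_v\|_p\lesssim h(h+t-v)^{H-1}.
$$

Let $v_j=\max\{s,t-(2^j-1)h\}$, and let $J$ be the first index with $v_J=s$. Put
$$
G_j=F(Z_{v_j}+Z'_{v_j}B_{v_j,t+h})-F(Z_{v_j}+Z'_{v_j}B_{v_j,t}).
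$$
Then $|Y_{t,t+h}-G_0|\lesssim\Lambda\xi h^\kappa$ and $|\mathbb E_sG_J|\le\chi_s$. For $j<J$,
$$
\mathbb E_{v_j}(G_j-G_{j+1})=\Phi_{v_j}(Z_{v_j},Z'_{v_j})-\Phi_{v_j}(Z_{v_j}-R_{v_{j+1},v_j},Z'_{v_{j+1}}).
$$
Since $2^jh\le T$, the $L^p$ norm of this difference is $\lesssim\Lambda h(2^jh)^{H+\gamma-1}\lesssim\Lambda h(2^jh)^{\kappa-1}$. The sum over $j$ is $\lesssim\Lambda h^\kappa$. ∎

**Lemma 2.** Let the intervals $[a_i,a_i+h]\subseteq[-\tau,T]$ have disjoint interiors, and let $c_i$ be constant matrices. Then
$$
\Big\|\sum_ic_iY_{a_i,a_i+h}\Big\|_p\lesssim h^H\Big(\sum_i|c_i|^2\Big)^{1/2}+\Lambda h^{\kappa'}\sum_i|c_i|.
$$
If $F$ is bounded, $\Lambda$ can be replaced by $\Lambda^\vartheta$.

*Proof.* Put $\varepsilon=\Lambda h^\kappa$. If $F$ is bounded, put instead $\varepsilon=\min\{1,\Lambda h^\kappa\}\le\Lambda^\vartheta h^{\vartheta\kappa}$. In both cases Lemma 1 holds with $\varepsilon$ as its last term.

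The intervals inside $[-\tau,0]$ contribute at most $Ch\sum|c_i|$. At most one interval has $0$ in its interior, and it contributes at most $C|c_i|(h^H+\varepsilon)$. Number the remaining intervals so that $0\le a_1<\dots<a_N$.

Let $\mathcal G_j=\mathcal F_{a_j+h}$ for $j\ge1$ and $\mathcal G_j=\mathcal F_0$ for $j\le0$. Write $y_i=c_iY_{a_i,a_i+h}$. By Lemma 1,
$$
\|\mathbb E[y_i|\mathcal G_j]\|_p\lesssim|c_i|\big(h^H(1+i-j)^{H-1}+\varepsilon\big),\qquad0\le j\le i.
$$
Decompose
$$
y_i=\mathbb E[y_i|\mathcal G_0]+\sum_{0\le l\le\log_2N}y_i^l,\qquad y_i^l=\mathbb E[y_i|\mathcal G_{i+1-2^l}]-\mathbb E[y_i|\mathcal G_{i+1-2^{l+1}}].
$$
We have $y_i^l=0$ for $i<2^l$, and $\|y_i^l\|_p\lesssim|c_i|(h^H2^{l(H-1)}+\varepsilon)$ otherwise.

For fixed $l$, the $y_i^l$ with $i$ in one residue class modulo $2^l$ are martingale differences. Burkholder's inequality in each class and the Cauchy–Schwarz inequality over the classes give
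$$
\Big\|\sum_iy_i^l\Big\|_p\lesssim h^H2^{l(H-1/2)}\Big(\sum_i|c_i|^2\Big)^{1/2}+\varepsilon\sum_i|c_i|.
$$
The sum of the $\mathbb E[y_i|\mathcal G_0]$ satisfies the same bound with $l=0$, because $\sum i^{2H-2}<\infty$. Now sum over $l$. The resulting factor $\log(2T/h)$ in front of $\varepsilon$ is absorbed, because $\kappa'<\vartheta\kappa$. ∎

We use one dyadic identity for both the delay variable and the time variable. Let $\Delta\in\delta\mathbb N$. For $h=2^j\delta$ and $x\ge0$, put
$$
\pi_h(x)=\lfloor x\rfloor_\Delta+\big\lfloor x-\lfloor x\rfloor_\Delta\big\rfloor_h .
$$
The set $\{\pi_h\ne\pi_{2h}\}$ is the union of a family $\mathcal J_h$ of disjoint intervals of length at most $h$. If $I\in\mathcal J_h$ has left endpoint $a_I$, then $\pi_h=a_I$ and $\pi_{2h}=a_I-h$ on $I$. The intervals $[a_I-h,a_I]$ have disjoint interiors. Telescoping gives, for any function $y$,
$$
y_{\lfloor x\rfloor_\delta}-y_{\lfloor x\rfloor_\Delta}=\sum_{h=2^j\delta<\Delta}\ \sum_{I\in\mathcal J_h}y_{a_I-h,a_I}\mathbf 1_I(x). \tag{9}
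$$

**Lemma 3.** Let $F$ be bounded. For $\Delta\in\delta\mathbb N$ with $\Delta\le T$, and $t\in\mathbb T_k$, put $U^{A,\Delta}_t=\int_A\nu(\mathrm dr)Y_{t-\lfloor r\rfloor_\Delta}$. Then
$$
\|U_t^{A,\delta}-U_t^{A,\Delta}\|_p\lesssim\Lambda^\vartheta\psi_A(\Delta),\qquad\text{and, if }t\ge\Delta,\qquad\|U^{A,\delta}_{t-\Delta,t}\|_p\lesssim\Lambda^\vartheta\psi_A(\Delta),
$$
uniformly in the Borel set $A$.

*Proof.* Apply (9) to $y_x=Y_{t-x}$ and integrate over $A$. The coefficients at level $h$ are $\nu(I\cap A)$, and $\sum_I|\nu|(I\cap A)^2\le\mathcal E_A(\Delta)$. Lemma 2 and a geometric sum over $h$ give the first bound.

By the first bound, it suffices to prove the second one for
$$
U^{A,\Delta}_{t-\Delta,t}=\sum_j\nu\big(A\cap[j\Delta,(j+1)\Delta)\big)\,Y_{t-(j+1)\Delta,\,t-j\Delta}.
$$
This is again Lemma 2. ∎

### 4.2 Integrals of step processes

The next lemma separates the roles of the two tests. Its first term is square-summed over scales and leads to (E). Its second term leads to (T).

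**Lemma 4.** Let $w=\sum_hw^h$, where $h$ runs through finitely many terms of a geometric sequence of ratio $2$. Suppose each $w^h=\sum_iw_i\mathbf 1_{I_i}$ involves at most $L/h$ disjoint intervals $I_i=[a_i,a_i')$ of length at most $h$. Suppose that $w_i$ is bounded and $\mathcal F_{a_i}$-measurable, and that
$$
\|w_i\|_p\le\omega(h),\qquad\|w_i-\mathbb E_{a_i-\ell}w_i\|_{2p}\le\omega(h,\ell),\qquad\ell=h,2h,4h,\dots
$$
Then
$$
\Big\|\int w\,\mathrm dB\Big\|_p\lesssim L^{1/2}\Big(\sum_hh^{2H-1}\omega(h)^2\Big)^{1/2}+L\sum_h\sum_{\ell=h,2h,4h,\dots}\ell^{H-1}\omega(h,\ell).
$$

*Proof.* Define the linear maps
$$
M(w)=\int_{\mathbb R}\mathbb E_v[\mathcal Kw(v)]\,\mathrm dW_v,\qquad Q(w)=\int w\,\mathrm dB-M(w).
$$

*The term $M$.* For a random variable $G\ge0$,
$$
\mathbb E\Big[G\int|\mathbb E_v\mathcal Kw(v)|^2\mathrm dv\Big]\le\mathbb E\Big[\sup_v\mathbb E_vG\int|\mathcal Kw(v)|^2\mathrm dv\Big].
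$$
Take the supremum over $G$ in the unit ball of the dual of $L^{p/2}$ and use Doob's inequality; this is Stein's inequality [24]. Together with the Burkholder–Davis–Gundy inequality and (3), it yields $\|M(w)\|_p\lesssim\big\|\,\|w\|_{\mathcal H}\big\|_p$.

Since the intervals are disjoint, $\|w^h(\cdot+y)-w^h\|_{L^2}^2\le4\min\{y,h\}\sum_i|w_i|^2$. Hence
$$
y^{H-1/2}\big\|\,\|w(\cdot+y)-w\|_{L^2}\big\|_p\lesssim L^{1/2}\sum_hh^{H-1/2}\omega(h)\,g(y/h),\qquad g(x)=\min\{x^H,x^{H-1/2}\}.
$$
Both $\sum_hg(y/h)$ and $\int_0^\infty g(y/h)\,\mathrm dy/y$ are bounded by a constant. Square the last display, apply the Cauchy–Schwarz inequality to the sum, and integrate against $\mathrm dy/y$. By (3) and Minkowski's inequality, this gives the first term.

*The term $Q$.* Fix one interval $I=[a,a')$ at level $h$, with coefficient $w_i$. Times $v\ge a$ do not contribute to $Q(w_i\mathbf 1_I)$. Split $(-\infty,a)$ into $J_h=[a-h,a)$ and $J_\ell=[a-\ell,a-\ell/2)$ for $\ell=2h,4h,\dots$. With $\bar w=w_i-\mathbb E_{a-\ell}w_i$, the contribution of $J_\ell$ is
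$$
\bar w\int_{J_\ell}k_I\,\mathrm dW-\int_{J_\ell}\mathbb E_v[\bar w]\,k_I(v)\,\mathrm dW_v .
$$
Its $L^p$ norm is $\lesssim\omega(h,\ell)\|k_I\|_{L^2(J_\ell)}\lesssim\omega(h,\ell)\,h\ell^{H-1}$. Sum over $\ell$, over the at most $L/h$ intervals, and over $h$. ∎

### 4.3 The core term

Let $\mathbf Z$ be $\Lambda$-tame on $\mathbb T_k$, and let $F\in\mathcal C_b^2$ and $\Sigma\in\mathcal C^2$. For $\Delta\in\delta\mathbb N$ and $s,t\in\mathbb T_k$ with $t-s\in\Delta\mathbb N$, put
$$
v^\Delta_t=\Sigma\big(U_t^{[0,\tau],\Delta}\big),\qquad S^\Delta_{s,t}(v)=\sum_{0\le i<(t-s)/\Delta}v_{s+i\Delta}\,B_{s+i\Delta,\,s+(i+1)\Delta}.
$$
The *output* of $\mathbf Z$ is the pair $\mathbf V=(V,V')$ given by
$$
V_t=S^\delta_{0,t}(v^\delta),\qquad V'_t=v^\delta_{(t-\delta)^+}.
$$
Because of the lag in $V'$, the output on $[0,t+\delta]$ uses $Z$ only up to time $t$. The constants below depend on $\Sigma$ only through its $\mathcal C^2$ norm on the ball of radius $\|F\|_\infty|\nu|([0,\tau])$.

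**Proposition 1.**

(a) If $\Delta'\in\delta\mathbb N$ and $\Delta\in\Delta'\mathbb N$, then
$$
\|S^{\Delta'}_{s,t}(v^\delta)-S^\Delta_{s,t}(v^\delta)\|_p+\|S^\Delta_{s,t}(v^\delta-v^\Delta)\|_p\lesssim\Lambda^\vartheta\big[(t-s)^{1/2}\rho_1(\Delta)+(t-s)\rho_2(\Delta)\big].
$$

(b) There are $\epsilon\in(0,1-\kappa)$, depending only on the exponents, and a random variable $\Xi$ with $\|\Xi\|_p\lesssim\Lambda^\vartheta$, such that $[\mathbf V]_I\le\Xi|I|^\epsilon$ for every interval $I\subseteq[0,T]$.

*Proof.* (a) Apply (9) with $\Delta'$ in place of $\delta$ and with the origin moved to $s$. It shows that the first quantity is an integral as in Lemma 4, with $L=t-s$ and coefficients $v^\delta_a-v^\delta_{a-h}$. The second is such an integral with the single level $h=\Delta$ and coefficients $v_a^\delta-v_a^h$.

In both cases a coefficient has the form $w_i=\Sigma(U)-\Sigma(\bar U)$, and Lemma 3 gives $\|w_i\|_p\lesssim\Lambda^\vartheta\psi(h)$.

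For $\ell\in h\mathbb N$, split the delay integrals $U$ and $\bar U$ into their parts over $A=[0,\ell)$ and over $A^c$. The variable $w_i^*=\Sigma(U^{A^c})-\Sigma(\bar U^{A^c})$ is $\mathcal F_{a-\ell}$-measurable, and
$$
|w_i-w_i^*|\lesssim|U^A-\bar U^A|+|\bar U^A|\,|U^{A^c}-\bar U^{A^c}|.
$$
Since $|\bar U^A|\lesssim|\nu|(A)$, Lemma 3 gives
$$
\|w_i-\mathbb E_{a-\ell}w_i\|_{2p}\le2\|w_i-w_i^*\|_{2p}\lesssim\Lambda^\vartheta\phi(h,\ell).
$$
Now apply Lemma 4. As $\psi$ and $\phi$ are nondecreasing in each variable, its two dyadic sums are bounded by multiples of the integrals defining $\rho_1^2$ and $\rho_2$.

(b) Lemma 3 and (8) give $\|V'_{s,t}\|_p\lesssim\Lambda^\vartheta(t-s)^\beta$. The remainder of $\mathbf V$ is
$$
R_{s,t}=S^\delta_{s,t}(v^\delta)-S^{t-s}_{s,t}(v^\delta)+v^\delta_{(s-\delta)^+,s}B_{s,t}.
$$
By (a) and (8), $\|R_{s,t}\|_p\lesssim\Lambda^\vartheta(t-s)^{(\beta+H)\wedge1}$.

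We conclude by Kolmogorov's chaining argument. Let $2\epsilon=\min\{\beta-\gamma,\ ((\beta+H)\wedge1)-\kappa\}$. Let $\Xi_0$ be the maximum of
$$
h^{-\gamma-\epsilon}|V'_{ih,(i+1)h}|+h^{-\kappa-\epsilon}|R_{ih,(i+1)h}|
$$
over $h=2^j\delta$ and $[ih,(i+1)h]\subseteq[0,T]$. For $p>1/\epsilon$,
$$
\mathbb E\,\Xi_0^p\lesssim\Lambda^{\vartheta p}\sum_hh^{\epsilon p-1}\lesssim\Lambda^{\vartheta p}.
$$
Every grid interval splits into such dyadic intervals, with at most two of each length. Hence $|V'_{s,t}|\lesssim\Xi_0(t-s)^{\gamma+\epsilon}$ and, by (5), $|R_{s,t}|\lesssim\xi\,\Xi_0(t-s)^{\kappa+\epsilon}$. Take $\Xi=C\xi\,\Xi_0$. ∎

### 4.4 A priori bounds, consistency and stability

The moment estimates above lose integrability at each use of Hölder's inequality, so they cannot be iterated directly. We apply them instead to stopped pairs, which are tame by construction.

Let $\mathbf Z$ be an adapted pair on a grid, with a deterministic $C_0$-Lipschitz initial segment. Let $G_t\in\mathcal F_t$ be decreasing events with $G_0=\Omega$. Suppose that on $G_t$ we have $[\mathbf Z]_{[0,t]}\le\Lambda$ and $\max_{s\le t}|Z'_s|\le C_0$. Let $\varsigma$ be the last grid time at which $G_t$ occurs, and set
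$$
\tilde Z'_t=Z'_{t\wedge\varsigma},\qquad\tilde Z_t=Z_{t\wedge\varsigma}+Z'_{t\wedge\varsigma}B_{t\wedge\varsigma,t}.
$$
This *stopped pair* is adapted, because $t\wedge\varsigma$ is $\mathcal F_t$-measurable. Its remainder equals $R_{s,t}$ if $t\le\varsigma$, vanishes if $s\ge\varsigma$, and equals $R_{s,\varsigma}+Z'_{s,\varsigma}B_{\varsigma,t}$ otherwise. So it is $\Lambda$-tame. Its output agrees with the output computed from $Z$ up to time $\varsigma^+$, which denotes the next grid point after $\varsigma$, or $T$ if $\varsigma=T$.

Call an adapted pair $\mathbf X$ on a grid *admissible* if $X=x_0$ on $[-\tau,0]$ and $|X'|\le C_0-1$. On $\mathbb T_n$, let $\mathbf V(X)$ be the output computed from $X$ with $F=f$ and $\Sigma=\sigma$. Since $f$ is bounded, $\mathbf X^n=(X^n,V'(X^n))$ is admissible when $C_0$ is large enough.

**Proposition 2.** We have $\sup_n\big\|[\mathbf X^n]_{[0,T]}\big\|_p<\infty$.

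*Proof.* Stop $\mathbf X^n$ with $G_t=\{[\mathbf X^n]_{[0,t]}\le\Lambda\}$, and apply Proposition 1(b). On $[0,\varsigma^+]$ we get $[\mathbf V(X^n)]\lesssim\Xi$, and therefore $|V(X^n)|\lesssim\xi+\Xi$.

By Gronwall's inequality, $|X^n|\lesssim\xi+\Xi$ on the same interval. The drift term is thus Lipschitz there with constant $C(\xi+\Xi)$. Hence $[\mathbf X^n]_{[0,\varsigma^+]}\lesssim\xi+\Xi$.

If $[\mathbf X^n]_{[0,T]}>\Lambda$, then already $[\mathbf X^n]_{[0,\varsigma^+]}>\Lambda$. By Markov's inequality, this has probability $\lesssim\Lambda^{-(1-\vartheta)p}$ for every $p$. ∎

Write $|N|_{\alpha,n}$ for the $\alpha$-Hölder seminorm of $N$ on $\mathbb T_n$.

**Proposition 3.** Let $n\mid m\mid k$, let $\mathbf X$ be admissible on $\mathbb T_k$, and let $0<\alpha<1/2$. For $K\ge1$,
$$
\mathbb P\Big(|\mathcal I^{m,k}(X)-\mathcal I^{n,n}(X)|_{\alpha,n}>K^2\rho(\Delta_n),\ [\mathbf X]_{[0,T]}\le K\Big)\lesssim K^{-p}.
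$$

*Proof.* By stopping, we may assume that $\mathbf X$ is $K$-tame. By chaining and Markov's inequality, it suffices to show that, for $s<t$ in $\mathbb T_n$, the increment of the difference has $L^p$ norm $\lesssim K\rho(\Delta_n)(t-s)^{1/2}$. For the noise term this is Proposition 1(a).

The increment of the drift term is
$$
\int\eta(\mathrm dr)\int_0^{\Delta_n}\mathrm dy\sum_{a\in\mathbb T_n\cap[s,t)}\Big[b\big(X_{a+\lfloor y\rfloor_{\Delta_m}-\lfloor r\rfloor_{\Delta_k}}\big)-b\big(X_{a-\lfloor r\rfloor_{\Delta_n}}\big)\Big].
$$
For fixed $r$ and $y$, the sum consists of $(t-s)/\Delta_n$ increments of $b(X)$ over disjoint intervals of a common length less than $\Delta_n$. Lemma 2 bounds the norm of the whole expression by a multiple of
$$
\Delta_n^{H+1/2}(t-s)^{1/2}+K\Delta_n^{\kappa'}(t-s)\lesssim K\Delta_n^\beta(t-s)^{1/2}.\qquad∎
$$

**Proposition 4.** Take $\beta=\beta_0$ and $\kappa<1/2$ in (7). Let $\mathbf X$ be admissible on $\mathbb T_n$, and let $K\ge1$ and $a>0$. Put
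$$
N=X-x_0(0)-\mathcal I^{n,n}(X),\qquad\mathsf E=\max_{\mathbb T_n}|X-X^n|,
$$
$$
\Omega'=\{\xi\le K,\ [\mathbf X]_{[0,T]}\le K,\ |N|_{\kappa,n}\le a\}.
$$

(a) There is a constant $C_1$ such that, for every integer $J\ge1$ with $J\Delta_n\le T$ and $(C_1K)^Ja\le1$,
$$
\mathbb P\big(\Omega'\cap\{\mathsf E>(C_1K)^Ja\}\big)\le C_1K^{C_1}/J.
$$

(b) If $\nu$ vanishes near the origin, there is a fixed $J$ such that $\mathbb P(\Omega'\cap\{\mathsf E>K^{2J}a\})\lesssim K^{-p}$ whenever $J\Delta_n\le T$ and $K^{2J}a\le1$.

*Proof.* Let $D=X-X^n$ and $D'=V'(X)-V'(X^n)$. Put
$$
e_t=\max_{s\le t}(|D_s|+|D'_s|)+[\mathbf D]_{[0,t]},
$$
so that $e_0=0$. For $\lambda\in(0,1]$, stop the pair $\mathbf Z=(\mathbf X,\mathbf D/\lambda)$ with
$$
G_t=\{[\mathbf X]_{[0,t]}\le K,\ e_t\le\lambda\}.
$$
The stopped pair is $(K+1)$-tame. Let $\chi$ be smooth, compactly supported, and equal to $1$ on the unit ball. Form the output $\mathbf V$ of the stopped pair with the measure $\operatorname{diag}(\nu,\nu)$ and the functions
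$$
F(x,y)=\Big(f(x),\ \chi(y)\frac{f(x)-f(x-\lambda y)}\lambda\Big),\qquad\Sigma(z,z')=\frac{\sigma(z)-\sigma(z-\lambda z')}\lambda .
$$
These satisfy the required $\mathcal C^2$ bounds uniformly in $\lambda$. By construction and Proposition 1(b),
$$
\mathbf V(X)-\mathbf V(X^n)=\lambda\mathbf V\ \text{ on }[0,\varsigma^+],\qquad[\mathbf V]_I\le\Xi|I|^\epsilon,\qquad\|\Xi\|_p\lesssim K. \tag{10}
$$
Let $T_j=\lfloor jT/J\rfloor_{\Delta_n}$. Then $T_{j+1}-T_j\le2T/J$.

(a) Let $\lambda_j=(C_1K)^ja$, and use (10) with $\lambda=\lambda_{j+1}$. Consider the event
$$
\Omega'\cap\{e_{T_j}\le\lambda_j,\ e_{T_{j+1}}>\lambda_{j+1}\}. \tag{11}
$$
On it, $T_j\le\varsigma<\varsigma^+\le T_{j+1}$ and $e_{\varsigma^+}>\lambda$. Up to time $\varsigma^+$, the difference of the drift terms is $C\lambda$-Lipschitz. With $I=[T_j,\varsigma^+]$, this gives
$$
[\mathbf D]_I\lesssim\lambda(1+\Xi)J^{-\epsilon}+a.
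$$
By (5), $e_{\varsigma^+}\lesssim\xi\,(e_{T_j}+[\mathbf D]_I)$. Therefore
$$
\lambda<CK\big(\lambda_j+\lambda(1+\Xi)J^{-\epsilon}\big).
$$
If $C_1\ge2C$, this forces $1+\Xi\ge J^\epsilon/(2CK)$. So (11) has probability $\lesssim K^{2p}J^{-\epsilon p}$. Take $p=2/\epsilon$, sum over $j<J$, and enlarge $C_1$ if necessary.

(b) Choose $J$ so that $\nu$ vanishes on $[0,3T/J]$. Every rounded delay in the noise term is then at least $2T/J$. Let $\lambda_j=K^{2j}a$, and use $\lambda=\lambda_j$.

On $\Omega'\cap\{e_{T_j}\le\lambda_j\}$ we have $\varsigma\ge T_j$, so the identity in (10) holds on all of $[0,T_{j+1}]$. Since $V_0=0$ and $V'_0=0$, we have $|V|+|V'|\lesssim\Xi$. Gronwall's inequality then gives $e_{T_{j+1}}\le C\lambda_j(1+\Xi)$. Thus (11) has probability at most $\mathbb P(C(1+\Xi)>K^2)\lesssim K^{-p}$. Sum over $j<J$. ∎

### 4.5 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Take $\beta=\beta_0$ and $\alpha=\kappa<1/2$.

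*Convergence.* Let $n\mid k$, and restrict $\mathbf X^k$ to $\mathbb T_n$. Its defect in Proposition 4 is $N=\mathcal I^{k,k}(X^k)-\mathcal I^{n,n}(X^k)$. With $a=K^2\rho(\Delta_n)$, Propositions 2 and 3 give
$$
\mathbb P(\Omega\setminus\Omega')\lesssim K^{-p}. \tag{12}
$$
Fix $K$ and $J$. By Proposition 4(a), for all large $n$ and all multiples $k$ of $n$,
$$
\mathbb P\Big(\max_{\mathbb T_n}|X^k-X^n|>(C_1K)^JK^2\rho(\Delta_n)\Big)\le\frac CK+\frac{C_1K^{C_1}}J. \tag{13}
$$
The right side is small if first $K$ and then $J$ are taken large.

By Proposition 2 and the form of the scheme between grid points, the $(\kappa-\gamma)$-Hölder norms of the $X^n$ on $[0,T]$ are bounded in every $L^p$. Comparing $X^n$ and $X^m$ with $X^{nm}$, we see that $(X^n)$ is Cauchy in probability for the uniform norm. By uniform integrability it converges in every $L^p$ to a continuous adapted process $X$.

*Existence.* The values $V'(X^n)$ converge uniformly in probability to the process $u$ associated with $X$. Proposition 2 and Fatou's lemma give $[(X,u)]_{[0,T]}<\infty$.

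Let $k\to\infty$ in the bound for $N$ contained in (12). This shows that
$$
\max_{\mathbb T_n}|X-x_0(0)-\mathcal I^{n,n}(X)|\to0\quad\text{in probability}.
$$
Next apply Proposition 3 to $(X,u)$ with $m=n$, and let $k\to\infty$. This allows us to replace $\mathcal I^{n,n}$ by $\mathcal I^{n,\infty}$. Since $u$ is bounded, the oscillations between grid points vanish uniformly. The drift part of $\mathcal I^{n,\infty}(X)$ converges to the drift in (1). So $X$ is a solution.

*Uniqueness.* Let $\bar X$ be any solution. After lowering its exponents, we may assume that they satisfy (7) with $\beta=\beta_0$ and $\kappa<1/2$. Apply Proposition 3 to $\bar X$, and let first $k\to\infty$ and then $m\to\infty$. The same bound then holds for $\bar X-x_0(0)-\mathcal I^{n,n}(\bar X)$. Proposition 4(a) gives $\max_{\mathbb T_n}|\bar X-X^n|\to0$ in probability. Hence $\bar X=X$. ∎

*Proof of Theorem 2.* Use Proposition 3 with the exponent $d$ of (F). Then $\rho(\Delta)\lesssim\Delta^\varrho$ by Lemma 5. Keep the exponents of the previous proof in Proposition 4, and take $\alpha$ equal to the $\kappa$ used there. Proposition 2 holds for both sets of exponents, so (12) and (13) remain valid. Letting $k\to\infty$ in (13) proves the first assertion.

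Suppose now that $\nu$ vanishes near the origin, and write $\mathsf E_n=\max_{\mathbb T_n}|X-X^n|$. By (12) and Proposition 4(b), for large $n$,
$$
\mathbb P\big(\mathsf E_n>K^{2J+2}\rho(\Delta_n)\big)\lesssim K^{-p}\qquad\text{whenever }K\ge1\text{ and }K^{2J+2}\rho(\Delta_n)\le1.
$$
Since $p$ is arbitrary, $\|\mathsf E_n\wedge1\|_q\lesssim\rho(\Delta_n)$ for every $q$. Finally, $\mathsf E_n\le(\mathsf E_n\wedge1)(1+\mathsf E_n)$, and all moments of $\mathsf E_n$ are bounded in $n$. Hölder's inequality completes the proof. ∎

### 4.6 Proof of Theorem 3

Write $\underline r=\lfloor r\rfloor_{\Delta_n}$, and define
$$
w^n(x)=\mathbf 1_{[0,T)}(x)\int B^1_{(\underline x-\underline r)^+}\,\nu(\mathrm dr),\qquad A_n=\int w^n\,\mathrm dB^1,\qquad\tilde A_n=\int w^n\,\mathrm dB^2.
$$
On $\Omega_M$, the last two components of $X^n_T$ are $A_n$ and $\tilde A_n$. Both are Gaussian polynomials of degree two, so (4) applies. Note that $1/144-1/1000>1/200$.

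*The mean of $A_n$.* Let $q(r)=Hr^{2H-1}$, and let $\bar q(r)$ be its average over $[\underline r,\underline r+\Delta_n]$. For grid points $t\ge\underline r$,
$$
\mathbb E[B^1_{t-\underline r}B^1_{t,t+\Delta_n}]=\Delta_n(\bar q(t)-\bar q(r)).
$$
Summing over $t$ gives
$$
\mathbb EA_n=\int\mu_n\,\mathrm d\nu,\qquad\mu_n(r)=\tfrac12(T^{2H}-\underline r^{2H})-(T-\underline r)\,\bar q(r). \tag{14}
$$

*The increments of the integrand.* The $w^n$ converge pointwise to $w(x)=\mathbf 1_{[0,T)}(x)\int B^1_{(x-r)^+}\nu(\mathrm dr)$. For $\tau\le x<x+y<T$, the spectral representation of fBm gives
$$
\mathbb E|w(x+y)-w(x)|^2=\Gamma(y):=c\int_{\mathbb R}|\hat\nu(z)|^2(1-\cos yz)|z|^{-1-2H}\mathrm dz.
$$
If $|z|\ge1/a$, then $\int_0^a(1-\cos yz)y^{2H-2}\mathrm dy\gtrsim|z|^{1-2H}$. Hence
$$
\int_0^{\tau/(4n)}\Gamma(y)\,y^{2H-2}\mathrm dy\gtrsim\mathfrak e_n^2. \tag{15}
$$

*Part 1.* We have $-\mu_n(r)\ge\tau q(r+\Delta_n)-T^{2H}/2$. If (T) fails, then $\mathbb EA_n\to-\infty$ by monotone convergence.

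If (E) fails, then $\mathfrak e_1=\infty$ by Lemma 6. By (3), (15) and Fatou's lemma, $\mathbb E\tilde A_n^2=\mathbb E\|w^n\|_{\mathcal H}^2\to\infty$. In both cases (4) gives the claim.

*Part 2.* Condition on the whole path $B^1$ and on $B^2_{s_1},\dots,B^2_{s_n}$. Then $\tilde A_k$ is Gaussian. Its variance is the squared $\mathcal H$-distance from $w^k$ to a space of step functions that jump only at $0,s_1,\dots,s_n$. By (3), this variance is at least
$$
D_k=H(1-2H)\iint_{\mathcal S}|w^k(x+y)-w^k(x)|^2y^{2H-2}\mathrm dx\,\mathrm dy,
$$
where
$$
\mathcal S=\big\{(x,y):0<y<\tau/(4n),\ [x,x+y]\subset[\tau,T)\setminus\{s_1,\dots,s_n\}\big\}.
$$
For each such $y$, the section of $\mathcal S$ has length at least $\tau-(n+1)y\ge\tau/2$. By (15) and Fatou's lemma, $\liminf_k\mathbb ED_k\gtrsim\mathfrak e_n^2$.

The variable $D_k$ is a Gaussian polynomial of degree two. By (4), $\mathbb P(D_k\ge c\,\mathfrak e_n^2)\ge1/144$ for large $k$. A Gaussian variable lies within one tenth of its standard deviation of any given point with probability at most $0.08$. Therefore, for large $k$ and a smaller $c$,
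$$
\mathbb P\big(|X^k_T-\hat X|\ge c\,\mathfrak e_n\big)\ge\frac{0.92}{144}-\frac1{1000}>\frac1{200}.
$$
Let $k\to\infty$ and use Theorem 1. The last assertion of part 2 is contained in Lemma 6.

*Part 3.* Let $\mu(r)=\frac12(T^{2H}-r^{2H})-(T-r)q(r)$. Since $\bar q\lesssim q$, dominated convergence in (14) gives $\mathbb EA_k\to\int\mu\,\mathrm d\nu$. Moreover,
$$
\mu_n(r)-\mu(r)=\int_{\underline r}^r\big(q(y)-q(r)\big)\mathrm dy+(T-\underline r)\big(q(r)-\bar q(r)\big).
$$
The first term is nonnegative. The functions $q$ and $r^{\theta-1}$ are strictly decreasing. By Chebyshev's integral inequality, the second term has a positive $\nu$-integral over every grid cell. By scaling, its integral over the first cell is $c\Delta_n^{2H+\theta-1}$.

Thus $\|A_n-A_k\|_2\ge\frac c2\Delta_n^{2H+\theta-1}$ for all large $k$. Apply (4), restrict to $\Omega_M$, and let $k\to\infty$. ∎

### 4.7 Some estimates for the delay measure

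**Lemma 5.** The bounds (8) hold. If $d$ is the exponent in (F) and $\varrho>0$, then $\rho(\Delta)\lesssim\Delta^\varrho$ for $\Delta\le T$.

*Proof.* For both choices of $d$ we have $\mathcal E(h)\lesssim h^d$. For $d=1-4H$ this follows from (E) and monotonicity, and in the other cases it is immediate. Hence $\psi(h)\lesssim h^\beta$. Next,
$$
\rho_1(\Delta)^2\lesssim\int_0^{2\Delta}\mathcal E(h)h^{4H-2}\mathrm dh+\Delta^{2\kappa'+2H-1}.
$$
This tends to zero, by (E) and because $\kappa'>1/2-H$. It is also $\lesssim\Delta^{2\beta+2H-1}$. Here we use (E) if $d=1-4H$, and $\mathcal E(h)\lesssim h^d$ if $d>1-4H$.

Since $\phi(h,\ell)\lesssim h^H|\nu|([0,\ell))$, Fubini's theorem gives
$$
\rho_2(\Delta)\lesssim\int|\nu|(\mathrm dr)\int_0^{2\Delta}h^{H-1}(h\vee r)^{H-1}\mathrm dh.
$$
The inner integral is at most $Cr^{2H-1}$, and it tends to zero for each $r>0$. By (T), $\rho_2$ is bounded and $\rho_2(0+)=0$.

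Now assume (F). For $h\le\ell$ and $h\le2T$,
$$
|\nu|([0,\ell))\lesssim(\ell\wedge1)^\theta,\qquad\mathcal E_{[0,\ell)}(h)\lesssim h^d(\ell\wedge1)^{2\theta-d}.
$$
So $\phi(h,\ell)\lesssim h^\beta\ell^{\,\iota}$ with $\iota=\min\{\theta-d/2,\,1/2\}$. Since $H+\iota<1$ and $\beta+H+\iota-1=\varrho>0$, we obtain $\rho_2(\Delta)\lesssim\Delta^\varrho$. The other two terms of $\rho$ satisfy the same bound, because $\varrho\le\beta+H-1/2<\beta$. ∎

**Lemma 6.** Let $\nu$ be a positive scalar measure. Then (E) holds if and only if $\mathfrak e_1<\infty$. If $\mathcal E(h)\asymp h^d$ with $d<1$, then $\mathfrak e_n^2\gtrsim n^{1-d-4H}$.

*Proof.* Write $\operatorname{sinc}x=\sin x/x$. The Fejér identities give
$$
\iint\operatorname{sinc}^2\Big(\frac{r-r'}{2h}\Big)\nu(\mathrm dr)\nu(\mathrm dr')=h\int(1-h|z|)_+|\hat\nu(z)|^2\mathrm dz,
$$
$$
\iint\Big(1-\frac{|r-r'|}h\Big)_+\nu(\mathrm dr)\nu(\mathrm dr')=\frac h{2\pi}\int\operatorname{sinc}^2\Big(\frac{hz}2\Big)|\hat\nu(z)|^2\mathrm dz.
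$$
Together they show that $\mathcal E(h)\asymp h\int_{|z|\le1/h}|\hat\nu(z)|^2\mathrm dz$. The first assertion follows by Fubini's theorem.

In the second case, $\int_{|z|\le R}|\hat\nu|^2\asymp R^{1-d}$ for large $R$. For a sufficiently large fixed $L$, it follows that $\int_{R\le|z|\le LR}|\hat\nu|^2\gtrsim R^{1-d}$ for all $R\ge4/\tau$. Take $R=4n/\tau$. ∎
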